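\documentclass[11pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{prop}[thm]{\bfseries Proposition}
\newtheorem{defn}[thm]{\bfseries Definition}

\def\R{\mathbb R}
\def\F{\mathbb F}

\begin{document}

\title{Nearest neighbor lower bounds without sign-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a nearest neighbor representation, a Boolean function is evaluated by
reading the label of the prototype in Euclidean space that lies closest to
the input. Hajnal, Liu and Tur\'an proved that mod 2 inner product on $2n$
variables needs $2^{n/2}$ prototypes and that parity on $n$ variables needs
$n+1$. The first bound rests on Forster's theorem on sign-rank. We give a
short proof from first principles: a function with $m$ prototypes is constant
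on a rectangle containing a $1/m$ fraction of the rows and a $1/m$ fraction
of the columns. Together with an argument of Kilic, Sima and Bruck for
parity, this proves the whole theorem in about a page. The rectangle lemma
also applies to $k$ nearest neighbors, and to a function for which
sign-representations give only a linear bound.
\end{abstract}

\section{Introduction}

Place finitely many points in $\R^n$, label each of them $0$ or $1$, and let
every vertex of the hypercube take the label of the point closest to it. The
points are called prototypes, and the least number of them that produces a
given Boolean function $f$ is its \emph{nearest neighbor complexity} $NN(f)$.

The main theorem of Hajnal, Liu and Tur\'an~\cite[Theorem 10]{HLT} bounds
this quantity for two explicit functions. Mod 2 inner product on $2n$
variables requires at least $2^{n/2}$ prototypes, and parity on $n$ variables
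requires at least $n+1$.

The difficult part is inner product. In~\cite{HLT} the prototypes are made
rational, and the squared distances are shifted, scaled and exponentiated.
This yields a polynomial over $\{1,2\}$ with one term per prototype, and
then a matrix of small rank with the sign pattern of a Hadamard matrix. The
conclusion is supplied by Forster's theorem~\cite{Forster}. Most of the work
lies inside that theorem, whose proof brings a system of vectors into radial
isotropic position and then applies a spectral estimate.

We replace all these steps by one elementary lemma. The squared distance of
an input $(x,y)$ from the $i$th prototype is a sum $u_i(x)+v_i(y)$. Add a
number $w_i$ to the first summand and subtract it from the second. Now let
$x$ and $y$ each choose, on its own, an index minimizing its summand. If they
choose the same index, then they have found a nearest prototype. The numbers
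$w_i$ can be set so that \emph{every} index is a valid choice for a $1/m$
fraction of the $x$'s, where $m$ is the number of prototypes. By pigeonhole,
\emph{some} index is a valid choice for a $1/m$ fraction of the $y$'s. This
gives a constant rectangle, and the constant rectangles of inner product are
small.

The only background facts used are that a continuous function on a compact
set has a maximum, and that two orthogonal subspaces of $\F_2^n$ have total
dimension at most $n$. The prototypes are arbitrary real points, and the
resulting bound is $2^{\lceil n/2\rceil}$, slightly better than the original
for odd $n$.

For parity a direct proof of a few lines is already known~\cite{KSB}. It is
included so that the whole theorem is proved here, and no new idea is claimed
for that part. The complete proof is in Section~\ref{sec:main}.
Section~\ref{sec:more} contains two further uses of the lemma.

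\section{Related work}

The proof in~\cite{HLT} uses bounds for polynomials over $\{1,2\}$ due to
Hansen and Podolskii~\cite{HP} and to Basu \emph{et al.}~\cite{Basu}. Hansen
and Podolskii also prove the inner product bound for max-plus polynomial
threshold functions (PTFs). DiCicco, Podolskii and Reichman~\cite{DPR}
develop the connection between that model and nearest neighbors. In these
papers the inner product bound for unrestricted coefficients comes from
Forster's theorem, and we know of no earlier proof that avoids it. Recent
work on other aspects of nearest neighbor complexity includes
Anthony~\cite{Anthony} and Redina~\cite{Redina}.

Kilic, Sima and Bruck~\cite{KSB} determine the complexity of periodic
symmetric functions. In the case of parity, they use the fact that a
prototype with the largest value in some coordinate is not nearest to any
input having $0$ in that coordinate. Our proof of the parity bound is a
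rearrangement of theirs.

The closest precedent for our treatment of inner product concerns linear
decision lists. Tur\'an and Vatan~\cite{TV} prove an exponential bound for
inner product in that model, and Chattopadhyay \emph{et al.}~\cite{CMMS} show
that every short list has a large constant square. It is observed
in~\cite{DPR} that this method reaches max-plus PTFs with small coefficients,
since $m$ terms with integer coefficients bounded by $W$ can be simulated by
a list of length $O(m^2W)$. Because of the factor $W$, this does not give the
theorem for arbitrary prototypes. Lemma~\ref{le:rect} has no dependence on
the coefficients.

The ingredients of our proof are classical. Aurenhammer, Hoffmann and
Aronov~\cite{AHA} show that additive weights can give prescribed sizes to the
cells of a Voronoi diagram, and find such weights by optimization. The
balancing step below is a simple case of their idea, proved here in full.
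Certifying the optimum of a sum by prices that cancel is a standard use of
duality; see Nisan and Segal~\cite{NS} for its role in communication
complexity. The bound on constant rectangles of inner product is a textbook
argument~\cite{KN}. The contribution of this note is to combine the balancing
and the cancellation into a rectangle bound.

\section{Preliminaries}

We write $d$ for Euclidean distance and $d_H$ for Hamming distance. A
\emph{rectangle} in $X\times Y$ is a set $A\times B$ with $A\subseteq X$ and
$B\subseteq Y$. The following two notions are those of~\cite{HLT}.

\begin{defn}
A \emph{nearest neighbor representation} of $f:\{0,1\}^n\to\{0,1\}$ is a
finite set of prototypes in $\R^n$, each labeled $0$ or $1$, such that every
$a\in\{0,1\}^n$ is strictly closer to some prototype labeled $f(a)$ than to
all prototypes with the other label. The least possible number of prototypes
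is $NN(f)$.
\end{defn}

Thus an input $a$ may have several nearest prototypes, but each of them is
labeled $f(a)$.

\begin{defn}
In a \emph{$k$-nearest neighbor representation} of $f$, every input $a$ has
$k$ prototypes that are strictly closer to it than all the others, and
$f(a)=1$ exactly when at least $k/2$ of these are labeled $1$. The least
possible number of prototypes is $k\text{-}NN(f)$.
\end{defn}

\section{Lower bounds for inner product and parity}\label{sec:main}

We begin with the rectangle lemma, which involves no geometry.

\begin{lem}\label{le:rect}
Let $X,Y$ be nonempty finite sets, and let $u_1,\ldots,u_m:X\to\R$ and
$v_1,\ldots,v_m:Y\to\R$. There are an index $i$ and a rectangle $A\times B$
with $|A|\ge |X|/m$ and $|B|\ge |Y|/m$ such that
\begin{equation}\label{eq:min}
u_i(x)+v_i(y)\le u_j(x)+v_j(y)
\qquad\text{for all } (x,y)\in A\times B \text{ and all } j.
\end{equation}
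\end{lem}

\begin{proof}
For $w\in\R^m$ put
\begin{align*}
A_i&=\{x\in X:\ u_i(x)+w_i\le u_j(x)+w_j \text{ for all } j\},\\
B_i&=\{y\in Y:\ v_i(y)-w_i\le v_j(y)-w_j \text{ for all } j\}.
\end{align*}
Adding the two inequalities gives (\ref{eq:min}) on $A_i\times B_i$. The sets
$B_i$ cover $Y$, so one of them has at least $|Y|/m$ elements. It remains to
choose $w$ so that $|A_i|\ge|X|/m$ for every $i$.

Let $w$ maximize the continuous function
\[
\Phi(w)=\sum_{x\in X}\min_j\,\bigl(u_j(x)+w_j\bigr)
\]
on the hyperplane $w_1+\cdots+w_m=0$. A maximum exists: as $w$ goes to
infinity in this hyperplane, $\min_j w_j\to-\infty$, and hence
$\Phi(w)\to-\infty$.

Fix $i$ and decrease $w_i$ by $\varepsilon>0$. The summands with $x\in A_i$
decrease by $\varepsilon$. The finitely many others do not change if
$\varepsilon$ is small enough, since in those $u_i(x)+w_i$ is strictly above
the minimum. Next increase all coordinates of $w$ by $\varepsilon/m$. This
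returns to the hyperplane and increases every summand by $\varepsilon/m$. In
total $\Phi$ has changed by
\[
\varepsilon\left(\frac{|X|}{m}-|A_i|\right).
\]
By maximality this is at most $0$, so $|A_i|\ge|X|/m$.
\end{proof}

For $x,y\in\{0,1\}^n=\F_2^n$ let
$IP_n(x,y)=\langle x,y\rangle=x_1y_1+\cdots+x_ny_n$, computed in $\F_2$.

\begin{thm}\label{th:main}
\emph{a)} $NN(IP_n)\ge 2^{\lceil n/2\rceil}$.

\emph{b)} $NN(x_1\oplus\cdots\oplus x_n)\ge n+1$.
\end{thm}

\begin{proof}
For part \emph{a)}, let the prototypes be $(q_i,r_i)\in\R^n\times\R^n$ for
$i=1,\ldots,m$. Apply Lemma~\ref{le:rect} with $X=Y=\{0,1\}^n$,
$u_i(x)=d^2(x,q_i)$ and $v_i(y)=d^2(y,r_i)$. We get sets $A,B$ of size at
least $2^n/m$ and a single prototype that is nearest to every point of
$A\times B$. So $IP_n$ is constant on $A\times B$.

Fix $(x',y')\in A\times B$. For every $(x,y)\in A\times B$ we have, over
$\F_2$,
\[
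\langle x+x',y+y'\rangle=
\langle x,y\rangle+\langle x,y'\rangle+\langle x',y\rangle+\langle x',y'\rangle=0,
\]
because the four terms are equal. The spans of $A+x'$ and $B+y'$ are
therefore orthogonal, and one of them has dimension at most
$\lfloor n/2\rfloor$. Hence $2^n/m\le 2^{\lfloor n/2\rfloor}$, which is the
claim.

For part \emph{b)} we follow the idea of~\cite{KSB}. Choose a nearest
prototype $\pi(a)$ for each input $a$. Suppose that $b$ arises from $a$ by
changing coordinate $t$ from $0$ to $1$, and let $p=\pi(a)$ and $p'=\pi(b)$.
These two prototypes have different labels, so $d(a,p)<d(a,p')$ and
$d(b,p')<d(b,p)$. Thus
\[
1-2p'_t=d^2(b,p')-d^2(a,p')<d^2(b,p)-d^2(a,p)=1-2p_t,
\]
that is, $p'_t>p_t$. Let $S_t=\{\pi(a): a_{t+1}=\cdots=a_n=0\}$. We have just
shown that the largest $t$th coordinate in $S_t$ exceeds the largest one in
$S_{t-1}$. So $\emptyset\ne S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_n$,
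and $|S_n|\ge n+1$.
\end{proof}

\section{Lower bounds for $k$ nearest neighbors and majority of XORs}
\label{sec:more}

The proof of part \emph{a)} used very little about distances. Say that $m$
pairs $(u_i,v_i)$ of real functions on $\{0,1\}^n$, each pair labeled $0$ or
$1$, form an \emph{additive representation} of $f$ if, at every input
$(x,y)$, each pair minimizing $u_i(x)+v_i(y)$ is labeled $f(x,y)$. By
Lemma~\ref{le:rect}, $f$ is then constant on a rectangle with both sides of
size at least $2^n/m$. For $f=IP_n$ this forces $m\ge2^{\lceil n/2\rceil}$,
exactly as above.

This also covers the bound $k\text{-}NN(IP_n)\ge n/(6+o(1))$, which
in~\cite[Theorem 13]{HLT} has a separate proof through selection algorithms
and linear decision trees. The passage to $k$-element subsets in the next
proof is from~\cite{DPR}, where it is combined with Forster's theorem.

\begin{prop}
If $IP_n$ has a $k$-nearest neighbor representation with $m$ prototypes, then
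$\binom mk\ge 2^{\lceil n/2\rceil}$. In particular,
$k\text{-}NN(IP_n)>n/2$ for every $k$.
\end{prop}

\begin{proof}
Define $u_i,v_i$ as in Theorem~\ref{th:main}. For each set $S$ of $k$
prototypes form the pair $(\sum_{i\in S}u_i,\ \sum_{i\in S}v_i)$, and label
it $1$ exactly when at least $k/2$ members of $S$ are labeled $1$. At any
input, the unique minimizing set consists of the $k$ nearest prototypes. So
this is an additive representation with $\binom mk<2^m$ pairs.
\end{proof}

A \emph{max-plus PTF}~\cite{HP} for $f$ consists of affine functions
$L_i,M_j$, called its terms, such that $f=1$ exactly when
$\max_i L_i\ge\max_j M_j$. Let $F_n(x,y)=1$ exactly when $d_H(x,y)\ge n/2$,
so that $F_n$ is the majority of the bits $x_i\oplus y_i$. Chattopadhyay
\emph{et al.}~\cite{CMMS} showed that $F_n$ has no large constant square, and
deduced an exponential bound for linear decision lists. Lemma~\ref{le:rect}
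carries their conclusion over to the present models.

\begin{prop}\label{pr:maj}
$NN(F_n)\ge e^{n/8}$, and every max-plus PTF for $F_n$ has at least
$e^{n/8}$ terms.
\end{prop}

\begin{proof}
Given a max-plus PTF with $m$ terms, add a sufficiently small positive
constant to each $L_i$. The function is unchanged, and the two maxima now
differ at every input. Label the $L_i$ by $1$ and the $M_j$ by $0$, negate
all terms, and split each into a function of $x$ and a function of $y$. Thus
$m$ terms, like $m$ prototypes, give an additive representation with $m$
pairs. In either case $F_n$ is constant on some $A\times B$ with
$|A|,|B|\ge 2^n/m$. If the constant is $0$, replace every vector in $B$ by its
complement. Then $d_H(x,y)\ge n/2$ throughout $A\times B$.

We use the bounded differences inequality~\cite{McD}: if
$g:\{0,1\}^n\to\R$ changes by at most $1$ when one coordinate is switched,
then for $s>0$ each of the events $g\ge \mathbb{E}g+s$ and
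$g\le \mathbb{E}g-s$ has probability at most $e^{-2s^2/n}$ under the uniform
distribution. Take $g(z)=\min_{x\in A}d_H(x,z)$ and $s=n/4$. Since $g=0$ on
$A$ and $g\ge n/2$ on $B$, one of these two sets is contained in one of the
two events. Hence $1/m\le e^{-n/8}$.
\end{proof}

\section{Remarks and open problems}

Proposition~\ref{pr:maj} cannot be obtained by counting the terms of a
sign-representation over $\{1,2\}$. With $\tilde x_i=2^{x_i}$ and
$\tilde y_i=2^{y_i}$, the polynomial
$\sum_{i=1}^n(\tilde x_i-\tilde y_i)^2-n/2$ has only $3n+1$ terms and is
nonnegative exactly when $F_n(x,y)=1$. So the conversion of prototypes into
polynomials in~\cite[Lemma 9]{HLT} has no converse with polynomial loss.

For even $n$, the function $IP_n$ does have a constant
$2^{n/2}\times2^{n/2}$ rectangle: take $x$ supported on the first half of the
coordinates and $y$ on the second. Improving the exponent in
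Theorem~\ref{th:main}~\emph{a)} would therefore need more than a bound on
the size of constant rectangles. We do not know the true growth rate of
$NN(IP_n)$.

Lemma~\ref{le:rect} treats prototypes and max-plus terms alike. It thus
leaves open the question in~\cite{HLT} of whether max-plus PTFs of polynomial
size are more powerful than nearest neighbor representations of polynomial
size.

\end{document}
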